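\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Leb}{\operatorname{Leb}}

\numberwithin{equation}{section}

\begin{document}

\title[Existence of invariant measures for impulsive semiflows]{Necessary and sufficient conditions for the existence of invariant probability measures for impulsive semiflows}
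\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Impulsive Dynamical System, Invariant Measure, Cross-section, Analytic Set}
\subjclass[2020]{37A05, 37C40, 34A37, 03E15}

\begin{abstract}
We characterize the impulsive semiflows on compact metric spaces that have an invariant probability measure, with no assumption on the impulsive set or the impulsive function beyond those that define the semiflow. We also weaken both hypotheses of the existence theorem of Alves and Carvalho, and determine the transverse sections of a flow for which every impulse yields an invariant probability measure. Finally, we show that no Borel condition on the impulse is equivalent to the existence of such a measure.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In an impulsive semiflow a point follows a continuous semiflow until it reaches a compact set $D$, where a map $I$ sends it elsewhere and the motion resumes. Systems of this kind model processes in which reaching a threshold triggers an intervention; see \cite{LBS}. Of two nearby trajectories, one may hit $D$ while the other narrowly misses it. Hence the theorem of Kryloff and Bogoliouboff \cite{KB} does not apply, and invariant probability measures need not exist.

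The first existence theorem is due to Alves and Carvalho \cite[Theorem~A]{AC}. It has two hypotheses: the time needed to reach $D$ is continuous on the non-wandering set $\Omega_\phi$, and $I(\Omega_\phi\cap D)\subset\Omega_\phi\setminus D$. Afonso, Bonotto and Siqueira \cite{ABS} later obtained an invariant measure for a smooth flow whenever $D$ is a compact transverse hypersurface without boundary and $I(D)\cap D=\emptyset$. Related regularity assumptions underlie the variational principles and equilibrium states of \cite{ACS,ACV,JS}. In another direction, periodic orbits for generic impulses were found in \cite{BSTV,STV}. For piecewise continuous maps there are existence theorems by Pires \cite{P}, for interval maps without connections, and by Kryzhevich \cite{Kr}, when some orbit spends little time near the discontinuities. All these conditions are only sufficient.

Here we give conditions that are also necessary. We do not try to turn the semiflow into a continuous one, as is done in \cite{AC}. Instead we take limits of time averages and identify what may go wrong: a limit of trajectories may cross $D$ without jumping, or jump twice at the same instant. We then consider two further questions, namely for which sets $D$ an invariant measure exists whatever the impulse, and how simple a necessary and sufficient condition can be.

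\subsection{Impulsive dynamical systems}
We keep the setting of \cite{AC}. Let $(X,d)$ be a compact metric space, $\varphi:\R_0^+\times X\to X$ a continuous semiflow, $D\subset X$ a nonempty compact set and $I:D\to X$ a continuous map. Put
$$\tau_1(x)=\inf\{t>0:\varphi_t(x)\in D\},$$
with $\inf\emptyset=+\infty$. We always assume that $\tau_1(x)>0$ for all $x\in X$. When $\tau_1(x)$ is finite, the \emph{hitting map} is defined at $x$ by
$$P(x)=\varphi_{\tau_1(x)}(x)\in D.$$
Starting with $x^0=x$ and $\tau_0(x)=0$, define the \emph{impulsive times} and the landing points by
$$\tau_{n+1}(x)=\tau_n(x)+\tau_1(x^n),\qquad x^{n+1}=I(P(x^n)).$$
If one of these times is infinite, we stop and declare the later ones infinite too. We call $(X,\varphi,D,I)$ an \emph{impulsive dynamical system} if $\tau_n(x)\to+\infty$ for all $x$. Its \emph{semiflow} is given by
$$\phi_t(x)=\varphi_{t-\tau_n(x)}(x^n),\quad\text{for }\tau_n(x)\le t<\tau_{n+1}(x).$$
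We say that the trajectory of $x$ \emph{arrives} at the points $P(x^0),P(x^1),\dots$ Note that a trajectory that starts or lands on $D$ does not jump from there. The map $\phi$ is a semiflow \cite[Proposition~2.1]{B}, and both $\phi$ and the impulsive times are Borel measurable \cite[Proposition~5.1 and its proof]{AC}. We write $\tau_D$ for the function equal to $\tau_1$ on $X\setminus D$ and to $0$ on $D$.

We reserve the word \emph{impulse} for a continuous map $I:D\to X\setminus D$. In this case $\tau_1$ is bounded away from zero on $I(D)$, so $(X,\varphi,D,I)$ is an impulsive dynamical system. We say that $D$ is a \emph{section} if $X$ is a compact manifold without boundary, $\varphi$ is the flow of a $C^1$ vector field, and $D$ is a compact $C^1$ hypersurface transverse to that vector field. A section may have a boundary $\partial D$, and we put $D^\circ=D\setminus\partial D$.

\subsection{Invariant measures and limit sets}
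A Borel probability measure $\mu$ on $X$ is \emph{invariant} if $(\phi_t)_*\mu=\mu$ for all $t\ge0$. It is \emph{ergodic} if, in addition, each Borel set $A$ with $\phi_t^{-1}(A)=A$ for all $t$ has measure $0$ or $1$. The \emph{empirical measures} of $\phi$ are
$$m_{x,T}=\frac1T\int_0^T\delta_{\phi_t(x)}\,dt,\qquad x\in X,\ T>0.$$

The \emph{non-wandering set} $\Omega_\phi$ consists of the points each of whose neighborhoods $U$ meets $\phi_t^{-1}(U)$ for arbitrarily large $t$. The \emph{limit set} $\omega(x)$ consists of the accumulation points of $\phi_t(x)$ as $t\to+\infty$. It is a nonempty compact subset of $\Omega_\phi$.

\subsection{Statement of results}
Our main result holds for all impulsive dynamical systems. For $\delta>0$ let
$$S_\delta=\{x\in X:\ \tau_1(x)\le1\ \text{ and }\ \tau_2(x)<\tau_1(x)+\delta\}.$$
Continuity of impulsive times is understood with values in $[0,+\infty]$, and $e^{-\infty}=0$.

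\begin{maintheorem}\label{the.A}
Let $\phi$ be the semiflow of an impulsive dynamical system $(X,\varphi,D,I)$. The following are equivalent.
\begin{enumerate}
\item $\phi$ has an invariant probability measure.
\item There are a point $x\in X$ and a compact set $K\subset X$ such that $\tau_n|_K$ is continuous for all $n\ge1$ and $\limsup_{T\to\infty}m_{x,T}(K)>0$.
\item There are empirical measures $\mu_j=m_{x_j,T_j}$, with $T_j\to\infty$, that converge in the weak* topology to a measure $\mu$ and satisfy
\begin{gather}
\lim_{\delta\to0}\,\limsup_{j\to\infty}\mu_j(S_\delta)=0,\tag{C1}\label{C1}\\
\lim_{j\to\infty}\int e^{-\tau_1}\,d\mu_j=\int e^{-\tau_1}\,d\mu.\tag{C2}\label{C2}
\end{gather}
\end{enumerate}
Every measure $\mu$ as in {\rm(3)} is invariant, and every ergodic measure arises in this way. Moreover, every invariant probability measure is supported in $\Omega_\phi$ and gives measure zero to $D$.
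\end{maintheorem}

Condition (2) is modeled on the criterion of Oxtoby and Ulam \cite{OU} for homeomorphisms of complete separable metric spaces. Condition (3) involves only the first two impulsive times, and \eqref{C1} and \eqref{C2} are averaged counterparts of the two hypotheses of \cite{AC}. If $I(D)\cap D=\emptyset$, then $S_\delta$ is empty for small $\delta$. Existence then depends on the averages of the single function $e^{-\tau_1}$.

Our second result gives a test that involves no averages. A \emph{chain} in a set $\Lambda\subset X$ is an infinite sequence $y_0,y_1,\dots$ of points of $\Lambda$ in which each step from $y_k$ to $y_{k+1}$ is labeled as one of the following:
\begin{itemize}
\item a \emph{flight}: $y_{k+1}=P(y_k)$, and $\varphi_t(y_k)\in\Lambda$ for $0\le t\le\tau_1(y_k)$;
\item a \emph{jump}: $y_k\in D$ and $y_{k+1}=I(y_k)$.
\end{itemize}
An index $k\ge1$ is a \emph{fault} if the steps that end and start at $y_k$ have the same label. Along a trajectory of $\phi$, flights and jumps alternate. Chains are akin to the generalized solutions used in the theory of hybrid systems \cite{GST}.

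\begin{maintheorem}\label{the.B}
Let $\phi$ be the semiflow of an impulsive dynamical system $(X,\varphi,D,I)$ and let $x\in X$. If $\omega(x)$ supports no invariant probability measure, then it contains a chain whose faults have positive lower density in $\N$.
\end{maintheorem}

\begin{maincorollary}\label{co.C}
In each of the following cases $\omega(x)$ supports an invariant probability measure.
\begin{enumerate}
\item For $\Lambda=\omega(x)$ or $\Lambda=\Omega_\phi$, the function $\tau_D|_\Lambda$ is continuous at the points of $\Lambda\cap D$, and $I$ maps no point of $\Lambda\cap D$ into $\Lambda\cap D$.
\item $D$ is a section, $I$ is an impulse, and there is no infinite sequence $p_0,p_1,\dots$ of points of $\partial D$, distinct or not, such that the trajectory of each $p_k$ arrives at $p_{k+1}$.
\end{enumerate}
\end{maincorollary}

The first item contains the existence theorem of \cite{AC}. It needs only one limit set, asks for continuity only at points of $D$, and drops the requirement $I(\Omega_\phi\cap D)\subset\Omega_\phi$. In Section~\ref{se.examples} we show that neither hypothesis of \cite{AC} suffices by itself. The second item extends the existence theorem of \cite{ABS}, which is the case $\partial D=\emptyset$, and is an analogue in any dimension of the theorem of Pires \cite{P}.

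The theorem of \cite{ABS} holds for all impulses at once. We determine all the sections with this property.

\begin{maintheorem}\label{the.D}
Let $D$ be a section for a flow $\varphi$ on $X$. The semiflow of $(X,\varphi,D,I)$ has an invariant probability measure for every impulse $I$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\tau_1=+\infty$ almost everywhere for some $\varphi$-invariant probability measure;
\item[(ii)] $\tau_1$ is bounded and $P$ is continuous on $X\setminus D$.
\end{enumerate}
If $X$ is orientable, then {\rm(ii)} may be replaced by the condition $\partial D=\emptyset$.
\end{maintheorem}

Thus, on orientable manifolds, the theorem of \cite{ABS} has a converse, apart from the trivial case of a measure that never meets $D$. Proposition~\ref{pr.horizon} gives a similar characterization for an arbitrary compact set $D$ in a compact metric space, when the flow is injective and the hitting times are bounded. We do not know whether Theorem~\ref{the.D} extends to hypersurfaces with tangencies when the hitting times are unbounded.

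One might hope for a necessary and sufficient condition as explicit as those in Corollary~\ref{co.C}, with no search for a good trajectory. Our last result rules this out. Recall that a subset of $[0,1]$ is \emph{analytic} (in the sense of Suslin) if it is the image of a Borel subset of a Polish space under a continuous map, and that some analytic sets are not Borel \cite[\S14]{K}. We write $\T=\R/\Z$.

\begin{maintheorem}\label{the.E}
There are a linear flow $\varphi$ on $\T^4$ and a $C^\infty$ section $D$, met by every trajectory, with the following property. A set $A\subset[0,1]$ is analytic if and only if there is a $C^\infty$ family of embeddings $I_b:D\to\T^4\setminus D$, $b\in[0,1]$, such that
$$A=\{b:\text{ the semiflow of $(\T^4,\varphi,D,I_b)$ has an invariant probability measure}\}.$$
\end{maintheorem}

In particular, the impulses that yield an invariant probability measure do not form a Borel set, even in the $C^\infty$ topology. For other impossibility results of this type in dynamics, see \cite{F}.

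\subsection{Overview}
Section~\ref{se.examples} contains examples. We prove Theorem~\ref{the.A} in Section~\ref{se.empirical}, and Theorem~\ref{the.B} and Corollary~\ref{co.C} in Section~\ref{se.chains}. In Section~\ref{se.impulses} we construct impulses without invariant measures and deduce Theorem~\ref{the.D}. The proof of Theorem~\ref{the.E} is given in Section~\ref{se.families}.

\section{Examples}\label{se.examples}

The first two examples have no invariant probability measure, although each satisfies one of the two hypotheses of \cite{AC}. For $u\in\T$, let $\|u\|\in[0,1/2]$ be the distance from $u$ to~$0$.

\begin{example}[Continuity of $\tau_D$ on $\Omega_\phi$ is not enough]
On $X=\T^2$ take $\varphi_t(u,v)=(u+t/2,v+t)$ and $D=\T\times\{0\}$. Define
$$I(u,0)=\varphi_{-\|u\|}\left(\frac{\|u\|}{1+\|u\|},0\right).$$
Let $(u_0,0),(u_1,0),\dots$ be the points at which a trajectory arrives. Then $u_1\in(0,1/2]$, also when $u_0=0$. For $n\ge1$ we have $1/u_{n+1}=1/u_n+1$, and the time between these two arrivals is $u_n$. As $\sum u_n$ diverges, this is an impulsive dynamical system. Since $\tau_1\le1$ and $u_n\le1/(n+1)$ for $n\ge1$, the maps $\phi_t$ converge uniformly to the point $o=(0,0)$. Hence $\Omega_\phi=\{o\}$, the function $\tau_D|_{\Omega_\phi}$ is continuous, and even $I(\Omega_\phi\cap D)\subset\Omega_\phi$. As $o\in D$, the last assertion of Theorem~\ref{the.A} shows that there is no invariant probability measure.
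\end{example}

\begin{example}[The condition $I(\Omega_\phi\cap D)\subset\Omega_\phi\setminus D$ is not enough]
On $X=\T^2\times\T$ consider
$$w'=\rho(w)\,(1,\sqrt2),\qquad\theta'=1,\qquad\text{where }\rho(w)=\sin^2\pi w_1+\sin^2\pi w_2.$$
The first equation defines a Stepanoff flow \cite{O}. If $\nu$ is an invariant probability measure for it, then $\rho\nu$ is invariant by the linear flow, so $\rho\nu=c\Leb$. Since $1/\rho$ is not integrable, $c=0$. Thus every $\varphi$-invariant probability measure is carried by the periodic orbit $O=\{0\}\times\T$.

Let $D$ be a single point of $O$ and let $I$ send it outside $O$. Every $\phi$-trajectory leaves $O$ for good, and $\phi=\varphi$ outside $O$. So a $\phi$-invariant probability measure would vanish on $O$ and be $\varphi$-invariant, which is impossible.

However, $\Omega_\phi=X$. Indeed, if the forward linear orbit of $w$ avoids $0$, then $w$ is recurrent for the Stepanoff flow. The set of $\beta\in\T$ with $(w,\theta+\beta)\in\omega(w,\theta)$ is then a nonempty closed subsemigroup of $\T$, and so contains $0$. Hence the recurrent points of $\phi$ are dense.
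\end{example}

\begin{example}[An invariant measure when $\tau_D$ is discontinuous]
On $X=\T^2$ take $\varphi_t(u,v)=(u+\alpha t,v+t)$ with $\alpha$ irrational. Let $D=[0,\ell]\times\{0\}$, where $\ell\in(0,1)\setminus(\Z+\alpha\Z)$, and let $I=\varphi_{1/2}|_D$. The points $\varphi_t(u,0)$ with $u\notin[0,\ell]$ and $0\le t<1$ are recurrent for $\phi$. Hence $\Omega_\phi$ contains the $\varphi$-trajectories of the endpoints of $D$ for small positive times, and $\tau_D|_{\Omega_\phi}$ is discontinuous. Neither \cite{AC} nor \cite{ABS} applies. The second item of Corollary~\ref{co.C} does, since no endpoint has a trajectory that arrives at an endpoint.
\end{example}

\begin{example}[Orientability is needed in Theorem~\ref{the.D}]
Let $X$ be the Klein bottle obtained from $\T\times\R$ by identifying $(u,s+1)$ with $(-u,s)$. Take $\varphi_t(u,s)=(u,s+t)$ and $D=[0,1/2]\times\{0\}$. Then $\tau_1\le2$ and $P(u,s)=(\|u\|,0)$ is continuous. So (ii) holds, while (i) fails and $\partial D\ne\emptyset$.
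\end{example}

\section{Empirical measures}\label{se.empirical}

We begin with three elementary facts that are used throughout.

\begin{lemma}\label{le.limit}
Suppose that $y_j\to y$ and $\tau_1(y_j)\to a\in[0,+\infty]$. If $a<+\infty$, then $P(y_j)\to\varphi_a(y)\in D$. If $a>0$, then $a\ge\tau_1(y)$. In particular, $\tau_1$ is lower semicontinuous on $X\setminus D$.
\end{lemma}

\begin{proof}
The first assertion holds because $\varphi$ is continuous and $D$ is closed. The others follow from it.
\end{proof}

\begin{lemma}\label{le.null}
If $\mu$ is an invariant probability measure and $B$ is a Borel set, then $\mu(B)=\int m_{x,T}(B)\,d\mu(x)$ for all $T>0$. Hence $\mu(B)=0$ if every trajectory spends a finite total time in $B$.
\end{lemma}

\begin{proof}
Use Fubini's theorem, and then let $T\to\infty$.
\end{proof}

A trajectory can be in $D$ only at time zero or at an impulsive time. Also, each point outside $\Omega_\phi$ has a neighborhood that every trajectory visits only during a bounded interval of time. Therefore Lemma~\ref{le.null} gives the last assertion of Theorem~\ref{the.A}.

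The third fact is the usual suspension construction.

\begin{lemma}\label{le.susp}
Let $\sigma$ preserve a probability measure $\lambda$ on a measurable space $Y$. Let $\pi:Y\to X$ and $r:Y\to\R_0^+$ be measurable, with $r$ bounded. If $r(y)>0$ and $\phi_{r(y)}(\pi(y))=\pi(\sigma(y))$ for $\lambda$-almost every $y$, then
$$\int_Y\int_0^{r(y)}\delta_{\phi_t(\pi(y))}\,dt\,d\lambda(y)$$
is a positive multiple of an invariant probability measure.
\end{lemma}

\begin{proof}
Given a bounded Borel function $f$ and $s>0$, put $G(y)=\int_0^sf(\phi_t(\pi(y)))\,dt$. Almost everywhere we have
$$\int_0^{r(y)}\big[f(\phi_{t+s}(\pi(y)))-f(\phi_t(\pi(y)))\big]\,dt=G(\sigma(y))-G(y),$$
and the right hand side has integral zero.
\end{proof}

We now prove the equivalences in Theorem~\ref{the.A}.

\begin{lemma}\label{le.necessary}
Condition {\rm(1)} implies {\rm(2)} and {\rm(3)}, and every ergodic measure is a limit as in {\rm(3)}.
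\end{lemma}

\begin{proof}
If (1) holds, then the ergodic decomposition theorem gives an ergodic probability measure $\nu$ for the Borel map $\phi_1$. The measure $\int_0^1(\phi_t)_*\nu\,dt$ is then invariant and ergodic for~$\phi$.

Let $\mu$ be any ergodic measure for $\phi$. Lusin's theorem, applied to $(\tau_n)_n:X\to[0,+\infty]^\N$, gives a compact set $K$ with $\mu(K)>0$ on which all the $\tau_n$ are continuous. By Birkhoff's theorem there is a point $x$ such that $\int f\,dm_{x,T}\to\int f\,d\mu$ for all $f$ in the following countable family: a countable dense subset of $C(X)$, the function $e^{-\tau_1}$, and the indicator functions of $K$ and of the sets $S_{1/k}$. This gives (2). The sets $S_{1/k}$ decrease to the empty set, so (3) holds as well.
\end{proof}

For the converse implications, note that if $\mu_j=m_{x_j,T_j}$ converges to $\mu$ and $T_j\to\infty$, then
\begin{equation}\label{eq.almost}
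\lim_{j\to\infty}\int f\circ\phi_t\,d\mu_j=\int f\,d\mu,\quad\text{for all $f\in C(X)$ and $t\ge0$}.
\end{equation}
Indeed, the integrals of $f\circ\phi_t$ and $f$ with respect to $\mu_j$ differ by at most $2t\|f\|_\infty/T_j$.

\begin{lemma}\label{le.compact}
Condition {\rm(2)} implies {\rm(1)}.
\end{lemma}

\begin{proof}
Choose $T_j\to\infty$ so that $\mu_j=m_{x,T_j}$ converges to a measure $\mu$ and the restrictions $\mu_j|_K$ converge to a nonzero measure $\nu$ on $K$. Since
$$y^n=I\big(\varphi_{\tau_n(y)-\tau_{n-1}(y)}(y^{n-1})\big),$$
the landing point $y^n$ depends continuously on $y\in K$ wherever $\tau_n(y)$ is finite. Hence, for $t>0$, the map $\phi_t|_K$ is continuous at each point for which $t$ is not an impulsive time. For all but countably many $t$, these points have full $\nu$-measure. For such $t$ and all continuous $f\ge0$, by \eqref{eq.almost},
$$\int f\circ\phi_t\,d\nu=\lim_{j\to\infty}\int_Kf\circ\phi_t\,d\mu_j\le\int f\,d\mu.$$
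It follows that the measures $\nu_T=\frac1T\int_0^T(\phi_t)_*\nu\,dt$ have densities bounded by $1$ with respect to $\mu$. Along some sequence $T\to\infty$ these densities converge weakly in $L^2(\mu)$. So there is a measure $\nu_\infty$ such that $\nu_T(B)\to\nu_\infty(B)$, along that sequence, for every Borel set $B$. Its total mass is $\nu(K)>0$. It is invariant because $|\nu_T(\phi_s^{-1}(B))-\nu_T(B)|\le2s/T$.
\end{proof}

The next proposition completes the proof of Theorem~\ref{the.A}. The conditions in (3) give control only up to the second impulsive time, which may be arbitrarily small. We get around this by proving an inequality that can be iterated without accumulating errors.

\begin{proposition}\label{pr.invariant}
Every measure $\mu$ as in {\rm(3)} is invariant.
\end{proposition}

\begin{proof}
Let $\kappa(y)=(y,\tau_1(y),\tau_2(y))$, and let $\Gamma$ be the closure of $\kappa(X)$ in $X\times[0,+\infty]^2$. We denote the points of $\Gamma$ by $(x,a,b)$; they satisfy $a\le b$. Passing to a subsequence, assume that $\kappa_*\mu_j$ converges to a measure $\hat\mu$ on $\Gamma$. Its first marginal is $\mu$.

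\medskip
\noindent\textbf{Step 1}. \emph{For $\hat\mu$-almost every $(x,a,b)$ we have $a=\tau_1(x)$, and $b>a$ if $a<1$.}
\smallskip

\noindent
Put $\varepsilon(\delta)=\limsup_j\mu_j(S_\delta)$. The set $\{a<1,\ b<a+\delta\}$ is open, so its $\hat\mu$-measure is at most $\varepsilon(\delta)$. The second claim now follows from \eqref{C1}.

Let $0<\eta<1$. Suppose that $t\in[0,T_j]$, that $\tau_1(\phi_t(x_j))<\eta$ and that $\phi_t(x_j)\notin S_\delta$. Then $t\in(s-\eta,s)$ for some impulsive time $s<T_j+1$ of $x_j$ that is not followed by another one before $s+\delta$. There are at most $1+(T_j+1)/\delta$ such times $s$. Therefore
$$\hat\mu\{a<\eta\}\le\liminf_{j\to\infty}\mu_j\{\tau_1<\eta\}\le\frac\eta\delta+\varepsilon(\delta).$$
Letting $\eta\to0$ and then $\delta\to0$, we get $a>0$ almost everywhere. By Lemma~\ref{le.limit}, $a\ge\tau_1(x)$ almost everywhere. Finally, \eqref{C2} says that $e^{-a}$ and $e^{-\tau_1(x)}$ have the same integral with respect to $\hat\mu$, so they agree almost everywhere.

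\medskip
\noindent\textbf{Step 2}. \emph{For $0<t<1$, the set $A_t=\{\tau_1\ne t,\ \tau_2>t\}$ satisfies}
\begin{equation}\label{eq.sub}
\mu(A_t\cap\phi_t^{-1}(B))\le\mu(B),\quad\text{for every Borel set $B$}.
\end{equation}

\noindent
Take $(x,a,b)\in\Gamma$ as in Step 1, with $x\in A_t$. We claim that $\phi_t(y_k)\to\phi_t(x)$ whenever $\kappa(y_k)\to(x,a,b)$. If $a>t$, this follows from the continuity of $\varphi$. If $a<t$, then $y_k^1\to x^1$ because $a=\tau_1(x)$, and $\tau_1(y_k^1)\to b-a>0$. Lemma~\ref{le.limit} gives $b\ge\tau_2(x)>t$. Hence, for large $k$,
$$\phi_t(y_k)=\varphi_{t-\tau_1(y_k)}(y_k^1)\longrightarrow\varphi_{t-a}(x^1)=\phi_t(x).$$

Given a continuous $f\ge0$, define for $\xi\in\Gamma$
$$g(\xi)=\sup_U\ \inf\{f(\phi_t(y)):\kappa(y)\in U\},$$
where $U$ runs over the neighborhoods of $\xi$. Then $g\ge0$ is lower semicontinuous and $g\circ\kappa\le f\circ\phi_t$. By the claim, $g(x,a,b)=f(\phi_t(x))$ for $\hat\mu$-almost every point with $x\in A_t$. Using \eqref{eq.almost}, we obtain
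$$\int_{A_t}f\circ\phi_t\,d\mu\le\int g\,d\hat\mu\le\liminf_{j\to\infty}\int g\circ\kappa\,d\mu_j\le\int f\,d\mu,$$
and \eqref{eq.sub} follows.

\medskip
\noindent\textbf{Step 3}. \emph{The measure $\mu$ is invariant.}
\smallskip

\noindent
Let $A_{t,k}=\bigcap_{i=0}^{k-1}\phi_{it}^{-1}(A_t)$. By \eqref{eq.sub} and induction,
\begin{equation}\label{eq.iterate}
\mu(A_{t,k}\cap\phi_{kt}^{-1}(B))\le\mu(B).
\end{equation}
All but countably many $s>0$ satisfy $\mu\{\tau_n=qs\}=0$ for all $n\ge1$ and all rational $q>0$. Fix such an $s$. Almost every point has finitely many impulsive times in $(0,s]$, none of which is a rational multiple of $s$. Such a point belongs to $A_{s/k,k}$ for all large $k$. Taking $t=s/k$ in \eqref{eq.iterate} and letting $k\to\infty$, we get $\mu(\phi_s^{-1}(B))\le\mu(B)$. The same inequality for $X\setminus B$ forces equality. Since each positive number is the sum of two such values of $s$, the proof is complete.
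\end{proof}

\section{Chains in limit sets}\label{se.chains}

To prove Theorem~\ref{the.B} we cut the trajectory of $x$ into pieces of bounded length and take limits of the resulting sequence. To each $y\in X$ associate the triple
$$(y,r,e)=\begin{cases}(y,\tau_1(y),1),&\text{if }\tau_1(y)\le2;\\(y,1,0),&\text{otherwise},\end{cases}$$
and regard $\phi_r(y)$ as the successor of $y$. The successive triples of $x$ form a point of the compact space $(X\times[0,2]\times\{0,1\})^\N$. Let $Y$ be the set of accumulation points of its orbit under the shift $\sigma$. Then $Y$ is nonempty and compact, and $\sigma(Y)\subset Y$.

\begin{lemma}\label{le.triples}
Every sequence $(y_k,r_k,e_k)_{k\ge0}$ in $Y$ has the following properties.
\begin{enumerate}
\item If $e_k=0$, then $r_k=1$, $r_{k+1}\ge1$ and $y_{k+1}=\varphi_1(y_k)$.
\item If $e_k=1$, then $\varphi_{r_k}(y_k)\in D$ and $y_{k+1}=I(\varphi_{r_k}(y_k))$.
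\item $\varphi_t(y_k)\in\omega(x)$ for $0\le t\le r_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two properties are closed, and they hold for the sequence of $x$. The lengths of the pieces of the trajectory of $x$ have infinite sum, because $\tau_n(x)\to\infty$. Hence $y_k$ and the points $\varphi_t(y_k)$ with $t<r_k$ belong to $\omega(x)$. The case $t=r_k$ follows since $\omega(x)$ is closed.
\end{proof}

Let us prove Theorem~\ref{the.B}. Call a triple $(y,r,e)$ \emph{regular} if either $e=1$ and $\tau_1(y)=r$, or $e=0$ and $\tau_1(y)>r$. If the $k$-th triple of a sequence in $Y$ is regular, then $r_k>0$, $y_{k+1}=\phi_{r_k}(y_k)$ and $\phi_t(y_k)\in\omega(x)$ for $0\le t<r_k$.

Let $\lambda$ be an ergodic probability measure for $\sigma|_Y$. If the first triple were regular almost surely, Lemma~\ref{le.susp} would give an invariant probability measure supported in $\omega(x)$, contrary to the hypothesis. So, by Birkhoff's theorem, $Y$ contains a sequence whose irregular triples have some density $c>0$.

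This sequence describes a route inside $\omega(x)$: from $y_k$ follow $\varphi$ for time $r_k$, and then apply $I$ if $e_k=1$. By Lemma~\ref{le.triples}, an irregular triple with $k\ge1$ is of one of two types:
\begin{itemize}
\item $r_k=0$. Then $e_{k-1}=e_k=1$, and the route makes two consecutive jumps.
\item $r_k>0$. Then the route reaches $D$ at time $\tau_1(y_k)\le r_k$ after leaving $y_k$, and keeps following $\varphi$ for a positive time.
\end{itemize}

Suppose first that a portion of the route without jumps, starting at a point $y$, meets $D$ at infinitely many times. Then $y,P(y),P^2(y),\dots$ is a chain in $\omega(x)$ made only of flights, and all its indices are faults.

Otherwise the route has infinitely many jumps, and the portion that precedes each jump splits into finitely many flights, possibly none. So the route is a chain. Each irregular triple with $k\ge1$ produces a fault, and different triples produce different faults. An index that is not a fault is an endpoint of a jump, and each triple contributes at most one jump. Hence the faults have lower density at least $c/(c+2)$. This proves Theorem~\ref{the.B}.

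\medskip
We now deduce Corollary~\ref{co.C}. In case (1), a chain in $\omega(x)\subset\Lambda$ has no faults. Indeed, two consecutive jumps would give a point of $\Lambda\cap D$ with image in $\Lambda\cap D$. If two consecutive flights met at $p$, then $p\in\Lambda\cap D$ and $\varphi_t(p)\in\Lambda$ for small $t>0$. As $\tau_D(\varphi_t(p))=\tau_1(p)-t$ does not tend to $\tau_D(p)=0$, the function $\tau_D|_\Lambda$ would be discontinuous at $p$.

In case (2) there are no consecutive jumps. Take $\epsilon>0$ such that $\varphi([0,\epsilon]\times D)$ is disjoint from $I(D)$. By transversality, $W=\varphi((0,\epsilon)\times D^\circ)$ is open. Suppose that $\phi_t(x)=\varphi_s(p)$ with $0<s<\epsilon$, $p\in D^\circ$ and $\tau_n(x)\le t<\tau_{n+1}(x)$. Put $u=t-\tau_n(x)$. Since $u<\tau_1(x^n)$ and $\varphi_u(x^n)=\varphi_s(p)$, we must have $u\le s$. Then $x^n=\varphi_{s-u}(p)\notin I(D)$, so $n=0$ and $t<\epsilon$. It follows that $\omega(x)\cap W=\emptyset$.

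Consequently, two consecutive flights of a chain in $\omega(x)$ can meet only at a point of $\partial D$. Between successive faults, at points $p$ and $q$, flights and jumps alternate, beginning and ending with a flight. This means that the trajectory of $p$ arrives at $q$. By hypothesis, then, every chain in $\omega(x)$ has finitely many faults, and Theorem~\ref{the.B} applies.

\section{Arbitrary impulses}\label{se.impulses}

In this section $\varphi$ and $D$ are fixed and the impulse varies. We say that an impulse is \emph{good} if its semiflow has an invariant probability measure $\mu$ with $\mu\{\tau_1<\infty\}>0$.

\subsection{Bounded hitting times}
Our tool for building impulses that are not good is modeled on the map of $[0,1]$ that sends $0$ to $1$ and $s>0$ to $s/2$; see \cite[Exercise~4.1.1]{KH}.

\begin{lemma}\label{le.trap}
Let $\gamma:[0,1]\to X\setminus D$ be a continuous path along which $\tau_1$ is finite. Put $Q=P\circ\gamma$ and let $C$ be the set of accumulation points of $Q(s)$ as $s\to0^+$. If $Q([0,1])\cap C=\emptyset$, then some impulse with values in $\gamma([0,1])$ is not good.
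\end{lemma}

\begin{proof}
Define a Lipschitz function $g:D\to[0,1]$ by
$$g(p)=\min\Big\{1,\ \inf_{0<s\le1}\Big(\frac s2+d(p,Q(s))\Big)\Big\},$$
and take $I=\gamma\circ g$. The function $g$ vanishes exactly on $C$. So $g(Q(s))>0$ for all $s\in[0,1]$, and clearly $g(Q(s))\le s/2$ for $s>0$.

If $\tau_1(x)<\infty$, the trajectory of $x$ arrives at $p_0=P(x)$ and then at the points $p_{n+1}=Q(g(p_n))$. Thus $0<g(p_{n+1})\le g(p_n)/2$ for $n\ge1$. This shows that $g(P(\phi_t(x)))$ is positive for large $t$ and tends to zero. By Lemma~\ref{le.null}, the sets $\{g\circ P=0\}$ and $\{g\circ P>1/k\}$, $k\ge1$, are null for every invariant probability measure. Their union is $\{\tau_1<\infty\}$.
\end{proof}

The next result needs no regularity of $X$ or $D$.

\begin{proposition}\label{pr.horizon}
Assume that each $\varphi_t$ is injective. Let $L\subset X\setminus D$ be a locally path-connected set on which $\tau_1$ is bounded. Then all impulses with values in $L$ are good if and only if $P|_L$ is continuous.
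\end{proposition}

\begin{proof}
If $P|_L$ is continuous and $I(D)\subset L$, then $I\circ P$ is a continuous map of the compact set $I(D)$, and so has an invariant probability measure. Lemma~\ref{le.susp}, with $r=\tau_1$, shows that $I$ is good.

Suppose now that $y_j\to y$ in $L$ and $P(y_j)\to q\ne P(y)$. Let $M$ be a bound for $\tau_1$ on $L$. We look for a path as in Lemma~\ref{le.trap}.

The compact set $Z=D\cap\varphi([0,M]\times\{y\})$ is countable, because each time at which $\varphi_t(y)\in D$ is isolated from the right among such times. Choose $0<\rho<d(P(y),q)$ so that no point of $Z$ is at distance $\rho$ from $P(y)$. By Lemma~\ref{le.limit}, the accumulation points of $P(z)$, as $z\to y$ in $L$, lie in $Z$. Hence there are $\eta>0$ and a path-connected neighborhood $W$ of $y$ in $L$ such that
\begin{equation}\label{eq.gap}
|d(P(z),P(y))-\rho|\ge\eta,\quad\text{for all }z\in W.
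\end{equation}
Take a path $\beta:[0,1]\to W$ from $y$ to $y_j$, with $j$ large. Let $\chi(s)$ be the sign of $d(P(\beta(s)),P(y))-\rho$. Then $\chi(0)\ne\chi(1)$, so the compact set $F$ of points where $\chi$ is not locally constant is nonempty.

The restriction of $\tau_1\circ\beta$ to $F$ is bounded and lower semicontinuous. By Baire's theorem it has a point of continuity $s_*\in F$. Then $(P\circ\beta)|_F$ is continuous at $s_*$ too. So $\chi$ is constant on $F\cap J$, for some interval $J$ that is a neighborhood of $s_*$ in $[0,1]$. As $s_*\in F$, there is $s_1\in J$ with $\chi(s_1)\ne\chi(s_*)$, and necessarily $s_1\notin F$. Let $s_0$ be the point of $F$ closest to $s_1$ in the closed interval between $s_1$ and $s_*$. On the interval between $s_0$ and $s_1$, the sign $\chi$ equals $\chi(s_1)$ except at $s_0$. Reparametrizing this part of $\beta$ and using \eqref{eq.gap}, we get a path $\gamma:[0,1]\to L$ such that $Q=P\circ\gamma$ satisfies
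\begin{equation}\label{eq.jump}
d(Q(s),Q(0))\ge2\eta,\quad\text{for all }s>0.
\end{equation}

Let $C$ be as in Lemma~\ref{le.trap} and put $z=\gamma(0)$. By \eqref{eq.jump}, $Q(0)\notin C$. We claim that $Q(s)\notin C$ for all small $s>0$. Otherwise $P(z_k)\in C$ for some points $z_k=\gamma(t_k)$ with $t_k\to0^+$. Since $C\subset\varphi([0,M]\times\{z\})$, we have
$$\varphi_{a_k}(z_k)=\varphi_{b_k}(z),\quad\text{with } a_k,b_k\in[0,M].$$
We may assume that $a_k\to a$ and $b_k\to b$. Then $\varphi_a(z)=\varphi_b(z)$, and therefore
$$\varphi_{a_k+b}(z_k)=\varphi_{b_k+b}(z)=\varphi_{b_k+a}(z).$$
By injectivity, one of the points $z_k$ and $z$ is the image of the other under $\varphi_{c_k}$, where $c_k=|a_k+b-b_k-a|\to0$. For large $k$ the piece of trajectory that joins them misses $D$. Hence $P(z_k)=P(z)$, which contradicts \eqref{eq.jump}. The claim is proved, and Lemma~\ref{le.trap} applies to an initial piece of $\gamma$.
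\end{proof}

\begin{remark}
The bound on $\tau_1$ cannot be replaced by finiteness. On $[0,2]\times\T$ take $u'=u(2-u)$, $\theta'=1$, with $D=(\{1\}\times\T)\cup\{(0,1/2)\}$ and $L=[0,1/2]\times\{0\}$. Then $P|_L$ is discontinuous at $u=0$. Identify $L$ with $[0,1/2]$. For an impulse with values in $L$, the map $f=I\circ P$ is continuous on $(0,1/2]$, and it takes arbitrarily close to $0$ every value that $I$ takes on $\{1\}\times\T$. If one of these values is positive, $f$ has a fixed point. If not, $0$ is periodic for $f$. So all these impulses are good.
\end{remark}

\subsection{Sections}
We turn to Theorem~\ref{the.D}. A measure for which $\tau_1=+\infty$ almost everywhere is invariant by $\phi$ if and only if it is invariant by $\varphi$. Hence (i) is sufficient. Moreover, if (i) fails and every impulse yields an invariant probability measure, then
\begin{equation}\tag{H}\label{H}
\text{all impulses are good.}
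\end{equation}
Also, (ii) implies \eqref{H}, by Proposition~\ref{pr.horizon} with $L=X\setminus D$, and $\partial D=\emptyset$ is sufficient by Corollary~\ref{co.C}. So it remains to prove that \eqref{H} implies (ii), and that it implies $\partial D=\emptyset$ when $X$ is orientable. We assume \eqref{H} until the end of this section.

First, $\tau_1$ is finite everywhere. Otherwise there is $y\notin D$ with $\tau_1(y)=+\infty$, and the constant impulse $I\equiv y$ is not good, by Lemma~\ref{le.null}. Next, for each $M>0$,
\begin{equation}\label{eq.cont}
\text{the restriction of $P$ to }L_M=\{y\in X\setminus D:\tau_1(y)\le M\}\text{ is continuous.}
\end{equation}
Indeed, $L_M$ is an open subset of $\varphi([-M,0]\times D)$. The latter is a finite union of Peano continua, and hence is locally path-connected; see \cite[\S31]{W}. So \eqref{eq.cont} follows from Proposition~\ref{pr.horizon}.

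Extend $D$ to a $C^1$ hypersurface $N$ without boundary, and fix $\epsilon>0$, in such a way that $\varphi$ maps $(-2\epsilon,2\epsilon)\times N$ diffeomorphically onto an open set. Then $\tau_1\ge2\epsilon$ on $N$, and the return map $R=P|_D$ is injective. Let $D_\infty$ be the set of limits of sequences $P(y_j)$ with $\tau_1(y_j)\to\infty$.

\begin{lemma}\label{le.far}
The following assertions hold.
\begin{enumerate}
\item If $p\in\partial D$ and $R(p)\ne p$, then $\tau_1(z)\to\infty$ as $z\to p$ in $N\setminus D$.
\item If $p\in D$ and $R(p)\in D_\infty$, then $p\in\partial D$ and $R(p)=p$.
\item There is no path $\gamma:[0,1]\to X\setminus D$ such that $\tau_1(\gamma(s))\to\infty$ as $s\to0^+$ and $P(\gamma([0,1]))\cap D_\infty=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $z_j\to p$ in $N\setminus D$ and $\tau_1(z_j)$ is bounded. As $z_j\notin D$, we have $P(\varphi_{-\epsilon}(z_j))=P(\varphi_\epsilon(z_j))$. By \eqref{eq.cont} we may pass to the limit, which gives $p=R(p)$.

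(2) Suppose that $P(y_j)\to R(p)$ and $\tau_1(y_j)\to\infty$. By transversality, there are times $t_j\to\tau_1(p)$ such that the points $z_j=\varphi_{-t_j}(P(y_j))$ lie in $N$ and converge to $p$. For large $j$ we have $0<t_j<\tau_1(y_j)$, so $z_j\notin D$ and $\tau_1(z_j)=t_j$. Hence $p\in\partial D$, and $R(p)=p$ by (1).

(3) For such a path, the set $C$ of Lemma~\ref{le.trap} would be contained in $D_\infty$, and \eqref{H} would fail.
\end{proof}

\begin{lemma}\label{le.boundary}
No trajectory of $\varphi$ meets both $D^\circ$ and $\partial D$.
\end{lemma}

\begin{proof}
If $p\in\partial D$ and $R(p)\in D^\circ$, then $\tau_1$ is bounded near $p$ in $N$, contradicting Lemma~\ref{le.far}(1). Hence $R(\partial D)\subset\partial D$.

Suppose now that $p\in\partial D\cap R(D^\circ)$. Then $R(p)\ne p$, since $R$ is injective. Choose a path $\beta$ in $N$ with $\beta(0)=p$ and $\beta(s)\notin D$ for $s>0$, and put $\gamma=\varphi_{-\epsilon}\circ\beta$. By Lemma~\ref{le.far}(1), $\tau_1(\gamma(s))\to\infty$ as $s\to0^+$. The set
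$$\{\varphi_t(w):w\in D^\circ,\ 0<t<\tau_1(w)\}$$
is open, by transversality and the lower semicontinuity of $\tau_1|_D$, and it contains $\gamma(0)$. Shortening $\gamma$, we may assume that it contains the whole path. Then $P\circ\gamma$ takes values in $R(D^\circ)$, which is disjoint from $D_\infty$ by Lemma~\ref{le.far}(2). This contradicts Lemma~\ref{le.far}(3). So $R(D^\circ)\subset D^\circ$ as well.
\end{proof}

We now examine the returns near a point $p\in\partial D$. Let $0=t_0<t_1<\cdots$ be the times $t\ge0$ with $\varphi_t(p)\in D$. Let $H_k$ be the holonomy along the trajectory of $p$ up to time $t_k$. It is a $C^1$ diffeomorphism between neighborhoods of $p$ and of $R^k(p)\in\partial D$ in $N$. Denote by $B_k$ the germ at $p$ of $H_k^{-1}(D)$. In suitable $C^1$ coordinates, depending on $k$, it is a closed half-space with $p$ on its boundary.

\begin{lemma}\label{le.germs}
With this notation, the following assertions hold.
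\begin{enumerate}
\item If $z_j\to p$ in $N$ and $\tau_1(z_j)$ is bounded, then a subsequence of $(z_j)$ lies in $B_k$, for some $k\ge1$.
\item Any two of the germs $B_k$ are equal or have disjoint interiors.
\item If $R(p)=p$, then $B_{k+2}=B_k$ for all $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Along a subsequence $\tau_1(z_j)$ converges to a positive limit, which is some $t_k$ by Lemma~\ref{le.limit}. Then $H_k(z_j)=P(z_j)\in D$ for large $j$.

(2) By Lemma~\ref{le.boundary}, the interior of $B_k$ does not meet the boundary of $B_l$. So a small open half-ball in $B_k$ centered at $p$, being connected, is either contained in $B_l$ or disjoint from it. The same holds with $k$ and $l$ exchanged.

(3) Here $H_k=H_1^k$, so $B_{k+1}=H_1^{-1}(B_k)$. Each $B_k$ fills asymptotically half the volume of small balls around $p$. By (2), two of the germs $B_0,B_1,B_2$ must be equal. In every case $B_2=B_0$, and the assertion follows.
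\end{proof}

\begin{lemma}\label{le.bounded}
The function $\tau_1$ is bounded on $X$.
\end{lemma}

\begin{proof}
We first show that $\tau_1|_D$ is bounded near each $p\in D$. If $p\in D^\circ$, then $R(p)\in D^\circ$ and this follows from transversality. If $p\in\partial D$, it holds provided that $B_k=B_0$ for some $k\ge1$.

Suppose that there is no such $k$. By Lemma~\ref{le.germs}, $R(p)\ne p$ and $\tau_1(z)\to\infty$ as $z\to p$ in $D^\circ$. Choose a path $\beta$ in $D$ with $\beta(0)=p$ and $\beta(s)\in D^\circ$ for $s>0$, and put $\gamma=\varphi_\epsilon\circ\beta$. Then $\tau_1(\gamma(s))\to\infty$ as $s\to0^+$. By Lemma~\ref{le.far}(2), no point $P(\gamma(s))=R(\beta(s))$ belongs to $D_\infty$. This contradicts Lemma~\ref{le.far}(3).

By compactness, $\tau_1\le M$ on $D$ for some $M$. Hence $R(D)=D\cap\varphi([\epsilon,M]\times D)$ is closed. By Lemma~\ref{le.boundary} and transversality, $R$ is a homeomorphism from $D^\circ$ onto an open subset of $D^\circ$. This subset is $R(D)\cap D^\circ$, so it is also closed in $D^\circ$. Since $D^\circ$ has finitely many connected components, we get $R(D^\circ)=D^\circ$, and so $R(D)=D$. Finally, given $y\in X$, write $P(y)=R(p)$ with $p\in D$. Then $\tau_1(y)\le\tau_1(p)\le M$.
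\end{proof}

Lemma~\ref{le.bounded} and \eqref{eq.cont} give (ii). To finish the proof of Theorem~\ref{the.D}, suppose that there is a point $p\in\partial D$. As $\tau_1$ is bounded, Lemma~\ref{le.far}(1) shows that $R$ is the identity on $\partial D$. By items (1) and (3) of Lemma~\ref{le.germs}, $B_0\cup B_1$ is a neighborhood of $p$ in $N$. By item (2), $B_0$ and $B_1$ are then the two closed sides of $\partial D$. Thus $H_1$ exchanges these two sides, and $H_1(z)=R(z)=z$ for $z\in\partial D$ near $p$. It follows that the derivative of $H_1$ at $p$ has negative determinant. This is also the determinant of the derivative of $\varphi_{t_1}$ at its fixed point $p$. Since $\varphi_{t_1}$ is isotopic to the identity, $X$ is not orientable.

\section{Families of impulses}\label{se.families}

In this section we prove Theorem~\ref{the.E}. We start with the easier implication.

\begin{lemma}\label{le.analytic}
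Let $I_b:D\to X\setminus D$, $b\in[0,1]$, be a jointly continuous family of impulses, with semiflows $\phi^b$. The set of $b$ for which $\phi^b$ has an invariant probability measure is analytic.
\end{lemma}

\begin{proof}
Regarding $b$ as a constant coordinate, we get an impulsive semiflow on $[0,1]\times X$. So $\phi_t^b(x)$ is a Borel function of $(b,t,x)$. As trajectories are right continuous, $\mu$ is invariant by $\phi^b$ if and only if $\int f\circ\phi^b_t\,d\mu=\int f\,d\mu$ for all rational $t\ge0$ and all $f$ in a countable dense subset of $C(X)$. Each of these integrals is a Borel function of $(b,\mu)$, by \cite[Theorem~17.25]{K}. Hence the set in the statement is the projection of a Borel set.
\end{proof}

For the other implication, write the points of $\T^4$ as $(w,\theta)$, with $w=(a,z,v)\in\T^3$. Take $\varphi_t(w,\theta)=(w,\theta+t)$ and
$$D=(\T^3\times\{0\})\cup(E\times\{1/2\}),\qquad E=\{w:v\in[1/5,3/10]\cup[1/2,1]\}.$$
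The complement of $E$ in $\T^3$ is the union of
$$U=\{0<v<1/5\}\quad\text{and}\quad V=\{3/10<v<1/2\}.$$

Let $A\subset[0,1]$ be analytic. Then $A$ is the projection of a $G_\delta$ subset $G$ of $[0,1]\times\T$; see \cite[14.3]{K}. Write $G=\bigcap_{k\ge1}G_k$ with each $G_k$ open. Choose a $C^\infty$ function $h\ge0$ on $[0,1]\times\T^2$ that is positive exactly on the open set
$$\bigcup_{k\ge1}G_k\times(2^{-k},2^{1-k}).$$
The intervals $(2^{-k},2^{1-k})$ are disjoint and have total length $1$. Therefore
\begin{equation}\label{eq.h}
h(b,a,z)>0\text{ for Lebesgue almost every }z\quad\Longleftrightarrow\quad(b,a)\in G.
\end{equation}

Let $\zeta:\T\to[0,1]$ be a $C^\infty$ function supported in $(-1/5,1/5)$, with $\zeta(0)=1$. Multiplying $h$ by a positive constant, assume that $h<1/5$ and $h\max|\zeta'|<1$. Then
$$\Psi_b(a,z,v)=(a,z,v+h(b,a,z)\zeta(v))$$
is a diffeomorphism of $\T^3$, equal to the identity where $\|v\|\ge1/5$. Let $u:\T\to\T$ be the time-one map of $v'=-\sin4\pi v$, fix an irrational number $\alpha$, and define
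$$f(a,z,v)=(a,z+\alpha,u(v)),\qquad f_b=\Psi_b\circ f\circ\Psi_b^{-1}.$$
Define also an embedding $g:E\to V$ by $g(a,z,v)=(a,z,1/3+v/10)$, where $v$ is taken in $[1/5,3/10]\cup[1/2,1]$. The formulas
$$I_b(w,0)=(f_b(w),1/4),\qquad I_b(w,1/2)=(g(w),1/2)$$
give a $C^\infty$ family of embeddings of $D$ into $\T^4\setminus D$. Let $\phi^b$ be the corresponding semiflows, and let $F_b:\T^3\to\T^3$ be equal to $f_b\circ g$ on $E$ and to $f_b$ elsewhere. Theorem~\ref{the.E} follows from Lemma~\ref{le.analytic} and the next two lemmas.

\begin{lemma}
The semiflow $\phi^b$ has an invariant probability measure if and only if the map $F_b$ has one.
\end{lemma}

\begin{proof}
By construction, $\phi^b_{3/4}(w,\theta)=(F_b(w),\theta)$ on $B=\T^3\times[1/4,1/2)$. So Lemma~\ref{le.susp}, with $\pi(w)=(w,1/4)$ and $r=3/4$, turns an invariant measure for $F_b$ into one for $\phi^b$.

Conversely, let $\mu$ be an invariant probability measure for $\phi^b$. Every trajectory spends asymptotically one third of its time in $B$, so $\mu(B)=1/3$ by Lemma~\ref{le.null}. Since $\phi^b_{3/4}(B)\subset B$, the measure $\mu|_B$ is invariant by $\phi^b_{3/4}$. Its projection to $\T^3$ is invariant by~$F_b$.
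\end{proof}

\begin{lemma}
The map $F_b$ has an invariant probability measure if and only if $b\in A$.
\end{lemma}

\begin{proof}
We have $F_b(E\cup V)\subset V$. On $V$ the map $F_b$ coincides with $f$, so it strictly increases $v$. By Poincar\'e's recurrence theorem, every $F_b$-invariant probability measure is carried by $U$, where $F_b=f_b$. Thus the $F_b$-invariant probability measures are exactly the $f_b$-invariant ones carried by $U$.

The recurrent points of $u$ are $0$, $1/4$, $1/2$ and $3/4$, and the rotation by $\alpha$ is uniquely ergodic. Hence the $f_b$-invariant probability measures are the measures $(\Psi_b)_*(\lambda\times\Leb)$, where $\Leb$ acts on the variable $z$ and $\lambda$ is a probability measure on the pairs $(a,v)$ with $v\in\{0,1/4,1/2,3/4\}$. Such a measure is carried by $U$ if and only if, for $\lambda$-almost every $(a,v)$, we have $v=0$ and $h(b,a,z)>0$ for almost every $z$. By \eqref{eq.h}, a measure $\lambda$ with this property exists if and only if $(b,a)\in G$ for some $a$, that is, if and only if $b\in A$.
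\end{proof}

\end{document}
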